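# Ergodic eigenvectors of weakly rewired small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical multifractal analysis has suggested that rewiring a few links of a ring lattice makes the central eigenvectors of a Watts–Strogatz network critical. We prove that in explicit spectral windows most of them are ergodic. For all sufficiently small rewiring probabilities, uniformly in the size $N$, most eigenvectors in these windows carry nearly all their weight on entries of size $O(N^{-1/2})$. Their fractal dimensions satisfy $D_q=1$ for $0<q<1$. Such a window exists for every even degree $k\ge4$. It contains $[-1.6,-0.4]$ when $k\ge20$, and it holds a fraction $1-O(k^{-1/3})$ of the spectrum for large $k$.

**Keywords:** eigenvectors, delocalization, fractal dimension, small-world network

## 1. Introduction

Disorder can localize the eigenvectors of a Hamiltonian [1]. On tree-like structures, localization competes with the exponential growth of the number of paths [2]. Shapiro [3] and Chalker and Siak [4] studied this competition in scattering models with random phases. Aizenman and Warzel [5] proved that rare resonances produce extended states on the infinite regular tree.

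In a network, disorder can come from the links alone. The standard example is the Watts–Strogatz model [6], a ring lattice of degree $k$ whose links are rewired with probability $p$. Mishra, Bandyopadhyay and Jalan [7] computed the box-counting dimensions of its eigenvectors for $N\le20000$. They found $D_q\to1$ in the tail of the spectrum and multifractality in the central part. They identified $p=0.001$ as a critical point and cautioned that finite size might be responsible. Quintanilla and Campo [8] had reported fractal states in a related model.

Rigorous work on the model has determined its local limit [9] and its eigenvalue distribution when $kp\to\infty$ [10]. For other bounded-degree graphs, quantum ergodicity follows from assumptions on a limiting tree [11]. The Anderson model on random regular graphs has a mobility edge [12], and its eigenvectors have been controlled on the microscopic scale at weak disorder [13]. These results do not cover the present case. The network has many triangles and no random potential. Nor is small $p$ weak disorder, because the strength of a scatterer does not depend on $p$.

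This paper gives a delocalization criterion that involves a single shortcut, proves that it controls the eigenvectors of the finite network on the optimal scale, and verifies it. The random-phase picture goes back to [3,4] and the resonance mechanism to [5]. Here the random phases are derived from the network. We also use Herman's subharmonicity idea [14], and resampling combined with the Ward identity, as in [13,15].

## 2. Method

Let $k=2K\ge4$ and $n=k+1$. The nodes form the ring $\mathbb Z_N$. Each link $\{x,x+j\}$, $1\le j\le K$, is independently replaced, with probability $p$, by a *shortcut* $\{x,x'\}$ with $x'$ uniform. Its two *ends* are the *source* $x$ and the *target* $x'$. The usual algorithm rejects loops and double links. The two versions can be coupled to agree with probability $1-O(p)$, so our results hold for both.

Let $A$ be the adjacency matrix, $G=(A-z)^{-1}$, and $(\lambda_\alpha,\psi_\alpha)$ any orthonormal eigenbasis. The *heavy weight* of a unit vector is

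$$W_C(\psi)=\sum_x\psi(x)^2\,\mathbf 1\{\psi(x)^2>C/N\}.$$

As in [7], we divide the ring into boxes of size $l$, write $\mu_i$ for the weight of $\psi$ in box $i$, and put $\chi_q=\sum_i\mu_i^q$. The dimensions are defined by $\chi_q\sim(l/N)^{(q-1)D_q}$.

**The clean line.** The unrewired lattice on $\mathbb Z$ has dispersion

$$\mathcal E(\theta)=2\sum_{j=1}^K\cos j\theta=\frac{\sin(n\theta/2)}{\sin(\theta/2)}-1 .$$

Its range is the *band*, and its finitely many critical values are the *thresholds*. For $\operatorname{Im}z>0$ the equation $\mathcal E(\kappa)=z$ has $K$ roots modulo $2\pi$ with $\operatorname{Im}\kappa_a>0$. Put $\zeta_a=e^{i\kappa_a}$. By residues, the clean Green function is

$$G^0_{m0}=g_m=\sum_{a=1}^K\frac{i\,\zeta_a^{|m|}}{\mathcal E'(\kappa_a)} .\tag{1}$$

Let $z$ tend to a non-threshold energy $E$ in the band. Then $M\ge1$ roots become real. These are the *open channels* $a\le M$, with velocities $v_a=\mathcal E'(\kappa_a)>0$. The other roots contribute a real, decaying term $\tilde g_m$ to (1). Amplitudes always refer to the unit-current waves $\zeta_a^{\pm m}/\sqrt{v_a}$. We write

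$$g=g_0,\qquad \rho=\operatorname{Im}g=\sum_{a\le M}v_a^{-1},\qquad b_j=1-g_j,\qquad \Delta_j=2g^2-b_j^2 .$$

The clean density of states is $d\nu=\rho\,dE/\pi$.

**One shortcut.** A *junction* consists of two clean lines, with the link $\{0,j\}$ of the first replaced by a link from $0$ to the node $0'$ of the second. The perturbation is $\mathbf 1_0\mathbf f^T+\mathbf f\,\mathbf 1_0^T$, where $\mathbf f=\mathbf 1_{0'}-\mathbf 1_j$. A free wave $\xi$ is therefore scattered into

$$\psi=\xi-G^0(s_1\mathbf 1_0+s_2\mathbf f),\qquad 
\binom{s_1}{s_2}=\frac1{\Delta_j}\begin{pmatrix}2g&-b_j\\-b_j&g\end{pmatrix}\binom{\xi(0)}{\mathbf f^T\xi},\tag{2}$$

and $s_2=\psi(0)$. Here $\Delta_j\ne0$, because the matrix that was inverted has positive definite imaginary part.

Give the junction a random *type*: $j$ is uniform, and the wave arrives on the source line or the target line with equal probability. Apart from turning back, the wave has three exits. For a nonempty set $F$ of open channels, let $S_1,S_2,S_3$ be the corresponding $F\times F$ blocks of the scattering matrix. Let $Z$ be diagonal with independent uniform phases, and define

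$$\Lambda(E)=\max_F\ \min_{\|w\|=1}\ \mathbb E\sum_{i=1}^3\|S_iZw\| .\tag{3}$$

The minimum also runs over the two directions of arrival. The function $\Lambda$ is continuous off the thresholds.

## 3. Results

**Theorem 1.** *Fix $k$. Let $J$ be a closed interval in the band on which $\Lambda>1$ at all but finitely many points. For every $\varepsilon>0$ there are $p_0>0$ and $C<\infty$ such that, for all $p\le p_0$ and all $N$,*

$$\mathbb E\,\frac1N\sum_{\lambda_\alpha\in J}W_C(\psi_\alpha)\le\varepsilon .$$

**Theorem 2.** *Off the thresholds, $\Lambda(E)>1$ in each of the following cases.*

(a) *$k\ge4$, and $E$ lies in a neighborhood of $-1$ depending on $k$.*

(b) *$k\ge20$ and $-1.6\le E\le-0.4$.*

(c) *$k\ge k_0$ and $|E+1|\le ck^{1/3}$, for absolute constants $k_0$ and $c>0$. This window has $\nu$-measure $1-O(k^{-1/3})$.*

(d) *$\beta>0$, $k\ge k_0(\beta)$ and $E_2+\beta k\le E\le(1-\beta)k$, where $E_2=\max_{[2\pi/n,\pi]}\mathcal E$.*

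**Calculation of $D_q$:** Apply Theorem 1 with $\varepsilon^2$. On average, at most $\varepsilon N$ eigenvectors in $J$ have $W_C>\varepsilon$. For any other one, the light entries have total weight at least $1-\varepsilon$, and at most $Cl/N$ in each box. Together with Hölder's inequality this gives, for every box size,

$$(1-\varepsilon)\Big(\frac N{Cl}\Big)^{1-q}\le\chi_q\le\Big(\frac Nl\Big)^{1-q},\qquad 0<q<1 .$$

Thus at fixed $p\le p_0$ these eigenvectors have $D_q=1$ exactly for $0<q<1$. Their entropy is at least $(1-\varepsilon)\log(N/C)$. Once the heavy entries are removed, $D_q=1$ for all $q>1$ as well.

The rest of this section proves Theorem 1, with Lemma 2 deferred to Section 5. Theorem 2 is proved in Section 4.

**Exceptional energies:** We first discard some accidental degeneracies.

**Lemma 1.** *Consider an open interval between thresholds.*

(i) *For all but countably many $E$, $(\zeta_1,\dots,\zeta_M)$ generates a dense subgroup of the torus.*

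(ii) *Outside a discrete set, for all open $a$ and all $j$, the numbers*

$$b_j+g\zeta_a^j,\qquad b_1+g\zeta_a^{-1},\qquad 1-\tilde g_j,\qquad 1-\tilde g_1+\tilde g_0\zeta_a^{\pm1}$$

*are nonzero. So are the amplitudes for passing straight through a target or a source in channel $a$,*

$$1-\frac{ig}{v_a\Delta_j},\qquad 1-\frac{i\,[3g+b_j(\zeta_a^j+\zeta_a^{-j})]}{v_a\Delta_j}.$$

*Proof.* (i) Otherwise a relation $\prod\zeta_a^{m_a}=1$, with $m_1\neq0$ say, holds identically by analyticity. Write $\mathcal E(\theta)=P(\cos\theta)$. The polynomial $P+1$ has $K$ simple roots in $(-1,1)$, so all critical values of $P$ are real and below $k$. Continue the relation along a path on which $\cos\kappa_1$ approaches $1$, so that $z\to k$. A small loop around $z=k$ then inverts $\zeta_1$ and fixes the other roots. Hence $\zeta_1^{2m_1}\equiv1$, which is impossible.

(ii) Continue each expression to $z\to i\infty$. There $\zeta_a^{-K}\sim z$ and $i/\mathcal E'(\kappa_a)\sim-1/(Kz)$. Every expression tends to $1$, except that the last tends to $1-1/K$ when $j=K$. None vanishes identically. ∎

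Expanding the squares and using $\operatorname{Im}g_j=\sum_{a\le M}v_a^{-1}\cos j\kappa_a$, we obtain at the energies of (ii)

$$\operatorname{Im}\frac{g^2-b_j^2}{g}=\sum_{a\le M,\ \pm}\frac{|b_j+g\zeta_a^{\pm j}|^2}{2v_a|g|^2}>0 .\tag{4}$$

**Reduction to the local density of states:** We use the rank bound

$$\sum_x|G_{xx}-G'_{xx}|\le\frac{2\operatorname{rank}(A-A')}{\eta},\qquad z=E+i\eta .\tag{5}$$

Suppose Theorem 1 fails. Then it fails along a sequence with $p\to0$, $C\to\infty$ and $N>C$. We pass to subsequences freely. By (5) the eigenvalue distribution tends to $\nu$, which has no atoms. After decreasing $\varepsilon$, the failure therefore occurs on a compact interval $I$ on which $\Lambda>1$, Lemma 1(ii) holds, and there is no threshold.

Put $L=\sqrt C$. Choose $E\in I$ and a root node $o$ uniformly and independently. We will prove

$$\lim_{B\to\infty}\liminf\ \mathbb E\min\{B,\operatorname{Im}G_{oo}(E+iL/N)\}\ge\mathbb E\rho(E).\tag{6}$$

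This gives a contradiction. An eigenvector with $\psi_\alpha(o)^2=w$ contributes $w\eta/((E-\lambda_\alpha)^2+\eta^2)$ to $\operatorname{Im}G_{oo}$. Truncated at $B$, this has integral at most $4\sqrt{Bw\eta}$, which is at most $4w\sqrt{BL/C}$ when $w>C/N$ and $\eta=L/N$. Heavy entries thus contribute nothing to the left side of (6). Light entries contribute at most $\pi(\nu(I)-\varepsilon)/|I|$, whereas the right side is $\pi\nu(I)/|I|$.

On the clean ring, $G_{oo}=\sum_mg_{mN}\to g(E)$ whenever $\eta\to0$ and $N\eta\to\infty$. If $pN$ stays bounded, (6) now follows from (5). From here on, $pN\to\infty$.

**Choice of the spectral scale:** On the closed upper half-plane define the Lipschitz function

$$y(w)=\frac{4\operatorname{Im}w}{|w+i|^2}=1-\Big|\frac{w-i}{w+i}\Big|^2,\qquad\text{and put}\qquad \Phi(\eta)=\frac1N\sum_xy(G_{xx}(E+i\eta)).$$

We have $y(w)=\cosh^{-2}(\operatorname{dist}(w,i)/2)$ in the hyperbolic metric. The Schwarz–Pick lemma therefore gives $\Phi(\eta/2)\ge\Phi(\eta)/2$.

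Consider the grid $L/N,\,2L/N,\,4L/N,\dots$, ending at its first point above $C_1p$. For a large constant $C_1$, (5) shows that $\Phi\ge c_0>0$ at the top point, with probability tending to one.

Fix a small $\delta>0$ and draw $U$ uniformly from $[\delta,2\delta]$. Let $\eta_*$ be the largest grid point with $\Phi<U$, or $L/N$ if there is none. With probability tending to one,

$$\Phi(\eta_*)\ge\delta/2,\qquad \Phi(\eta_*)\ge c\min(1,\eta_*/p),\qquad \Phi(\eta_*)>2\delta\ \Rightarrow\ \eta_*=L/N .\tag{7}$$

From now on $z=E+i\eta_*$, and $Q_N$ is the empirical law of the numbers $G_{xx}(z)$.

**Random phases:** A *segment* is a stretch of the ring between consecutive ends. The root divides its own stretch into two segments. Starting at $o$, we explore finitely many segments and shortcuts and apply two operations.

* To *detach* ends whose partners are unexplored, delete their shortcuts and put a potential $-\Gamma_x$ at each such end $x$. Here $\Gamma_x$ is the diagonal Green function at the partner of $x$ after the deletions.
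* To *cut* an explored segment $e$, of length $\ell_e$, replace it by two clean half-lines, called leads.

**Lemma 2.** *Along a subsequence, $E$, $Q_N$, $\eta_*/p$, the $p\ell_e$, the types, the $\Gamma_x$, the Green function at $o$ and the ends, and the scattering data of the cut networks converge jointly in law, for all explorations. Write $Q$, $\bar\eta\in[0,\infty]$ and $\bar\ell_e\in(0,\infty)$ for the limits of $Q_N$, $\eta_*/p$ and $p\ell_e$. The $\Gamma_x$ and $\bar\ell_e$ are tight uniformly in $\delta$. Conditionally on $(E,Q)$ the following hold.*

(i) *$G_{oo}$ has law $Q$. The explored junctions form a tree, with independent types distributed as in (3). Given the types, the $\Gamma_x$ of detached sources are independent with law $Q$.*

(ii) *A detached end $x$ with partner $u$ satisfies $G_{ux}=-\Gamma_xG_{xx}$. Moreover,*

$$\operatorname{Im}G_{oo}\ge\sum_{x\ \rm detached}|G_{xo}|^2\operatorname{Im}\Gamma_x .\tag{8}$$

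(iii) *The cut network has a contractive scattering matrix $S$ on the open channels. A component consisting only of the root, of one junction, or of one detached end has its explicit scattering data at energy $E$. The Green function is recovered by joining the leads with propagation factors $Z_{e,a}$ of modulus $\exp(-\bar\eta\bar\ell_e/v_a)$. Given these moduli, the types, the $\Gamma_x$ and the scattering data, the phases of the $Z_{e,a}$ are independent and uniform.*

Every Green function entry is thus a rational function of $Z$ with denominator $\det(1-SZ)$. This denominator has no zeros in the open polydisc. We will use repeatedly that a nonzero polynomial is nonzero almost everywhere on the torus.

**Absence of trapped states:** We next show that the limit loses no spectral weight.

**Lemma 3.** *Almost surely, $Q(\operatorname{Im}w>0)=1$ and $\int\operatorname{Im}w\,dQ\ge\rho(E)$.*

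*Proof.* Cut the two root segments. In the open polydisc $G_{oo}$ is holomorphic, has nonnegative imaginary part, and equals $g$ at $Z=0$. On the event $\bar\eta>0$, it follows that $\operatorname{Im}G_{oo}$ is positive and has phase average $\rho$. It remains to treat $\bar\eta=0$.

*Step 1.* Let $x$ be a source to the right of $o$. Cut all four segments of every junction from $o$ up to and including $x$. In $G_{xo}$, consider the monomial $\prod Z_{e,1}$ over the segments between $o$ and $x$. Its coefficient is the product of $i/\sqrt{v_1}$, the straight-through amplitudes, and $-(b_j+g\zeta_1^j)/(\sqrt{v_1}\Delta_j)$. By Lemma 1, $G_{xo}\ne0$ almost surely.

If $\operatorname{Im}G_{oo}=0$, then (8) forces arbitrarily many independent samples of $Q$ to be real. Since $\int y\,dQ\ge\delta/2$, this has probability zero. The first assertion follows.

*Step 2.* A detached target $x$, with partner $u$, has $\tilde g_0\Gamma_x\ne1$ almost surely. Indeed, equality would give $G_{xx}+\tilde g_0G_{ux}=0$. Compute this quantity instead by cutting the four segments of the junction. By (2), its value at $Z=0$ is $g(g^2-b_j^2+\tilde g_0g)/\Delta_j$. This is nonzero by (4).

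*Step 3.* Detach the first $m$ ends to the right of $o$, and cut all segments adjacent to them or to $o$. Suppose $\det(1-SZ)=0$ at a point of the torus. Then there is a nonzero solution with no injected current. It can lose no current, so by Step 1 it vanishes at every detached source.

Let $V_i\subset\mathbb C^{2M}$ consist of the amplitudes just left of end $i$ that extend across ends $i,\dots,m$ to a solution vanishing at the sources. Put $V_{m+1}=\mathbb C^{2M}$. With end $i$ placed at $0$, such a solution is a free wave plus $s\,g_\cdot$. To the right it equals $\xi+s\,\tilde g_\cdot$, where $\xi$ is a free wave. The equations at the end are

$$\xi(0)+s\tilde g_0=0,\quad s(1-\tilde g_j)=\xi(j)\quad\text{(source)},\qquad s(1-\Gamma\tilde g_0)=\Gamma\xi(0)\quad\text{(target)}.$$

In both cases $\xi$ determines $s$, and hence the amplitudes on the left. So $\dim V_i\le\dim V_{i+1}$.

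A source with $j=1$ also imposes $(1-\tilde g_1)\xi(0)+\tilde g_0\xi(1)=0$. All $2M$ coefficients of this condition are nonzero by Lemma 1. The phases of the next segment are independent of $V_{i+1}$, so the condition almost surely lowers the dimension unless $V_{i+1}=0$. Hence $V_1=0$ whenever the $m$ ends include $2M$ such sources.

In that case multiply all root phases by a common $\omega$ with $|\omega|\le1$. A null vector of $1-SZ$ vanishes on the root segments: by dissipation if $|\omega|<1$, and by $V_1=0$ if $|\omega|=1$. It is then also a null vector at $\omega=0$, and this has probability zero. So $G_{oo}$ has no pole in the closed disc, and its mean over $|\omega|=1$ is $g$. Letting $m\to\infty$ proves the second assertion. ∎

**Resonances:** It remains to show that $\int y\,dQ$ is rarely small. Cut the root segments and consider

$$\psi=\frac{\sqrt2\,G\mathbf 1_o}{G_{oo}+i},\qquad r=\frac{G_{oo}-i}{G_{oo}+i},\qquad h_x=\frac{(\Gamma_x+i)\,\psi(x)}{\sqrt2}.$$

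If $(A-E)\psi=s\mathbf 1_o$, the current injected at $o$ is $\frac12|\psi(o)+is|^2-\frac12|\psi(o)-is|^2$. We may therefore treat the root as a unitary scatterer with one extra channel. For our $\psi$ this channel has incoming amplitude $1$ and outgoing amplitude $r$. Inequality (8) becomes

$$y(G_{oo})=1-|r|^2\ge\sum_x|h_x|^2\,y(\Gamma_x).\tag{9}$$

**Lemma 4.** *Let all $|Z_{e,a}|=1$. Let $x$ be a detached source with $j=1$ whose two segments are cut. Freeze the other phases at a generic value. Let $t_x\in\mathbb C^{2M}$ be the amplitudes sent into these two segments when their own factors $Z$ are set to zero. If $|r|=1$ for almost all values of their $2M$ phases, then the average over these phases satisfies*

$$\mathbb E\min(1,|h_x|^2)\ge c_\beta\|t_x\|^{1+\beta}\qquad\text{for every }\beta>0 .$$

*The constant $c_\beta>0$ depends only on $k$, $I$ and $\beta$.*

*Proof.* Write $t=t_x$ and $\tau=\|t\|$. Solving the equations at $x$ and $x+1$ shows that $h_x$ is the linear form in the amplitudes arriving at $x$ with coefficients

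$$\phi_{a,\pm}=\frac{(\Gamma_x+i)(b_1+g\zeta_a^{\pm1})}{\sqrt{2v_a}\,(b_1^2-g^2-g\Gamma_x)} .$$

By Lemma 1 and (4), their moduli are bounded above and below, uniformly in $E\in I$ and $\operatorname{Im}\Gamma_x\ge0$.

Write the $2M$ phases as $\sqrt\omega\,Z'$, with $\omega$ and $Z'$ independent and uniform. By the Paley–Zygmund inequality, $|\phi^TZ't|\ge c\tau$ with probability at least $1/8$. Fix such a $Z'$. Summing the reflections between $x$ and the rest of the network gives $|h_x|=|h(\omega)|$, where

$$h=\phi^TZ'\mathbf a,\qquad \mathbf a=(1-\omega T)^{-1}t,\qquad \binom r{\mathbf a}=\begin{pmatrix}r_0&t'^T\\t&T\end{pmatrix}\binom1{\omega\mathbf a}.$$

The block matrix is a contraction that does not depend on $\omega$. Since $|r|=1$, it is isometric on the vectors $(1,\omega\mathbf a(\omega))$, and hence on their span $\mathbb C\oplus V$, where $V=\operatorname{span}\{T^it\}$. It also preserves this space, so it is unitary there. On $V$ we thus have $TT^*+tt^*=1$. Writing $\langle\cdot\rangle$ for the mean over $|\omega|=1$, we get

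$$|\det T|_V|^2=1-\tau^2,\qquad \langle|h|^2\rangle=\sum_{i\ge0}|\phi^TZ'T^it|^2\le\|\phi\|^2 .$$

For $|\vartheta|=1$, taking determinants on $V$,

$$1+\vartheta h(\omega)=\frac{\det(1-\omega T+\vartheta\,t\,\phi^TZ')}{\det(1-\omega T)} .$$

By Jensen's formula the denominator has mean log-modulus zero. That of the numerator is at least the log-modulus of its constant coefficient, and also of its leading coefficient. Therefore

$$\langle\log|1+\vartheta h|\rangle\ge\max\{\log|1+\vartheta h(0)|,\ \tfrac12\log(1-\tau^2)\}.$$

Average over $\vartheta$. The left side becomes $\langle\log^+|h|\rangle$. On one third of the circle $\operatorname{Re}\vartheta h(0)\ge|h(0)|/2$, so

$$\langle\log^+|h|\rangle\ge\tfrac13\log(1+c\tau/2)+\tfrac12\log(1-\tau^2).$$

This is at least $c'\tau$ for $\tau$ below a constant $\tau_0$. All moments of $\log^+|h|$ are bounded, so Hölder's inequality gives $\mathbb P(|h|>1)\ge c_\beta\tau^{1+\beta}$. For $\tau\ge\tau_0$, apply the Paley–Zygmund inequality using $\langle|h|\rangle\ge|h(0)|\ge c\tau_0$. ∎

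The bound is almost linear in the amplitude $\tau$, although the transmitted intensity is only $\tau^2$. This is why (3) is a sum of norms.

**Lemma 5.** $\mathbb P(\int y\,dQ\le2\delta)\to0$ *as* $\delta\to0$.

*Proof.* Explore the tree to depth $H$. The two ends next to $o$ form generation $1$, and each junction leads to three ends of the next generation. Cut all segments leading to the $m=2\cdot3^{H-1}$ ends of generation $H$. Let $\mathcal X$ be the set of those ends that are sources with $j=1$. Detach them and cut the segment behind each.

Let $F$ attain the maximum in (3). Let $w_x$ be the amplitude that reaches the last segment before $x$ by the direct path, using only channels in $F$. It is a product of $H-1$ factors $S_iZ$ applied to the emission vector of the root, whose norm is bounded below. Iterating (3) gives

$$\mathbb E\Big[\sum_x\|w_x\|\ \Big|\ E\Big]\ge c\Lambda_0^{H-1},\qquad \Lambda_0=\min_I\Lambda>1 .$$

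Each end lies in $\mathcal X$ with probability $1/k$, independently of $w_x$. Choose $\beta>0$ with $\Lambda_0^{1+\beta}3^{-\beta}>1$. By Hölder's inequality we can fix $H$ so large that

$$c_\beta\,\mathbb E\Big[\sum_{x\in\mathcal X}\|w_x\|^{1+\beta}\ \Big|\ E\Big]\ge3\qquad(E\in I).\tag{10}$$

The vector $t_x$ is bounded and holomorphic in the other factors $Z$, and it vanishes to order $H-1$ at $Z=0$. Its part of degree $H-1$ comes only from the direct path, since every other route crosses at least $H$ cut segments. By subharmonicity, the phase average of $\|t_x\|^{1+\beta}$ does not increase when we set the factors outside $F$ to zero. Nor does it increase when we then scale the others by $\omega$, divide by $\omega^{H-1}$, and set $\omega=0$. Thus, whatever the rest of the network,

$$\mathbb E_Z\|t_x\|^{1+\beta}\ge\mathbb E_Z\|w_x\|^{1+\beta}.\tag{11}$$

By Lemma 3 there is $y_0=y_0(Q)>0$ with $\int\min(1,y/y_0)\,dQ=m^{-2}$. Put

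$$X_o=\min(1,y(G_{oo})/y_0),\qquad X_x=\min(1,y(\Gamma_x)/y_0).$$

Then $X_o$ has mean $m^{-2}$ given $(E,Q)$. Given also the types, each $X_x$ has mean $m^{-2}$, and each product of two distinct ones has mean $m^{-4}$. For $a_x\in[0,1]$ we have $\min(1,\sum a_x)\ge\sum a_x-\sum_{x<x'}a_xa_{x'}$. So (9) yields

$$X_o\ge\sum_{x\in\mathcal X}\min(1,|h_x|^2)X_x-\sum_{x<x'}X_xX_{x'} .\tag{12}$$

Suppose the lemma fails along a sequence $\delta\to0$. Condition on $\int y\,dQ\le2\delta$, and take a weak limit of $E$, the types, $S$, $Z$, the $\Gamma_x$ and the $X$'s. The conditioning involves only $Q$, so the uniformity of the phases and the moment identities survive, the latter given $E$ and the types. Inequality (12) survives because the denominators are almost surely nonzero.

In this limit $|r|=1$, because $1-|r|^2$ had mean at most $2\delta$. Also $|Z_{e,a}|=1$, because $\bar\eta=O(\delta)$ by (7). Lemma 4 therefore applies. Take expectations in (12), first over the phases, and use (10) and (11):

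$$m^{-2}\ge3m^{-2}-m^2m^{-4}=2m^{-2}.$$

This is a contradiction. ∎

**Proof of Theorem 1:** Take one subsequence that serves a sequence of values $\delta\to0$. By the last statement in (7), the left side of (6) is at least

$$\mathbb E\Big[\int\operatorname{Im}w\,dQ;\ \int y\,dQ>2\delta\Big].$$

By Lemma 3 this is at least $\mathbb E[\rho;\ \int y\,dQ>2\delta]$, which tends to $\mathbb E\rho$ by Lemma 5. This proves (6). ∎

## 4. Impact of the degree $k$ on the ergodic window

We now prove Theorem 2. We use Sawa's inequality [16]: for independent uniform phases $Z_a$, $\mathbb E|\sum c_aZ_a|\ge\frac{\sqrt\pi}2(\sum|c_a|^2)^{1/2}$. For a set $F$ of open channels put

$$\rho_F=\sum_{a\in F}\frac1{v_a},\qquad \sigma_F^2=\max_{a\in F}\frac1{v_a},\qquad (R_j^\pm)^2=\sum_{a\in F}\frac{|b_j+g\zeta_a^{\pm j}|^2}{v_a},$$

$$\gamma_j=\min_{a\in F,\ \pm}|b_j+g\zeta_a^{\pm j}|,\qquad P_j=|\Delta_j|\max_{-1\le u\le1}\Big|\operatorname{Im}\frac{4g+2b_ju}{\Delta_j}\Big| .$$

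Let $\xi$ be the incoming wave with amplitudes $Zw$, and let $\sigma^2=\sum|w_a|^2/v_a\le\sigma_F^2$. Formula (2) gives the following.

* From a target, the two turning exits have norms $|\xi(0)|R_j^\pm/|\Delta_j|$.
* From a source, each turning exit has norm $\sqrt{\rho_F}\,|b_j\xi(0)+g\xi(j)|/|\Delta_j|$.
* The norm of the straight exit is at least the real part of its overlap with $Zw$. The mean of this is $1+\sigma^2\operatorname{Im}(g/\Delta_j)$ at a target. At a source it is $1+\sigma^2\operatorname{Im}((3g+2b_ju)/\Delta_j)$ for some $u\in[-1,1]$.

Adding these, we find that $\Lambda>1$ whenever

$$\sum_{j=1}^K\frac1{|\Delta_j|}\Big[\frac{\sqrt\pi}2\big(R_j^++R_j^-+2\gamma_j\sqrt{\rho_F}\big)-\sigma_FP_j\Big]>0 .\tag{13}$$

Write $d=E+1$. The open channels correspond to the roots $\theta_a=|\kappa_a|\in(0,\pi)$ of $\sin(n\theta/2)=d\sin(\theta/2)$, and

$$v_a=\frac{|n\cos(n\theta_a/2)-d\cos(\theta_a/2)|}{2\sin(\theta_a/2)} .\tag{14}$$

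**The range $|d|<1$.** Sign changes give one root in each interval $((2a-1)\pi/n,(2a+1)\pi/n)$. So all $K$ channels are open and $g=i\rho$. Take $F$ to be all of them, and put $\rho_j=\operatorname{Im}g_j$.

The residue computation behind (1) holds with $m$ in place of $|m|$ for $m>-K$. At $m=-K$ a pole at the origin adds $1$. Since $g_{-j}=g_j$, we get $\operatorname{Re}g_j=0$ for $j<K$ and $\operatorname{Re}g_K=1/2$. Expanding the squares then gives

$$(R_j^+)^2=\rho\,(1+\rho^2-|g_j|^2),\qquad (R_j^-)^2=\rho\,(\mathbf 1_{j<K}+\rho^2-|g_j|^2).$$

Also $|\operatorname{Im}(b_j\bar\Delta_j)|=|\rho_j|\,|2\rho^2-|b_j|^2|\le|\rho_j||\Delta_j|$, so $P_j\le4\rho+2|\rho_j|$. It is therefore enough that $\sum_jB_j/|\Delta_j|>0$, where

$$B_j=\frac{\sqrt\pi}2(\bar R_j+\gamma_j)-Y\Big(2+\frac{|\rho_j|}\rho\Big),\qquad \bar R_j=\frac{R_j^++R_j^-}{2\sqrt\rho},\qquad Y=\sigma_F\sqrt\rho .$$

We have $|g_j|\le\rho$, hence $\bar R_K\ge1/2$. For $j<K$ we have $\gamma_j\ge\sqrt{1+\rho_j^2}-\rho$, and concavity in $\rho_j^2$ gives

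$$\bar R_j+\gamma_j\ge1+\sqrt{1+\rho^2}-\rho .$$

Finally, $|\Delta_j|\le1+3\rho^2$ and $|\Delta_K|\ge\rho^2+1/2$. When $\rho\le1$ it thus suffices that

$$B_j>0\quad(j<K),\qquad \sum_{j<K}B_j+\tfrac83B_K>0 .\tag{15}$$

*Proof of (b).* Let $K\ge10$ and $|d|\le0.6$. By (14), $v_a\ge K\sqrt{1-d^2}/\sin(\theta_a/2)$. Comparison with an integral gives $\sum_a\sin(\theta_a/2)\le n/\pi+1$. Hence $\rho<1$ and $Y^2\le1/8$. So $B_j>0.19$ for $j<K$, and $B_K>-0.62$. Since $9(0.19)>\frac83(0.62)$, (15) holds. ∎

*Proof of (a).* By continuity it suffices to take $d=0$. Then $\theta_a=2\pi a/n$ and $v_a=n/(2\sin(\pi a/n))$, so

$$\rho=\frac1n\cot\frac\pi{2n},\qquad \rho_j=\frac1{2n}\Big[\cot\frac{(2j+1)\pi}{2n}-\cot\frac{(2j-1)\pi}{2n}\Big].$$

For $K\ge3$ we have $0.625<\rho<0.637$, $Y<0.427$, $|\rho_j|\le\rho/2$ and $|\rho_K|<0.035$. These give $B_j>0.30$ for $j<K$. They also give $\bar R_K>0.72$ and $\gamma_K\ge\rho-|b_K|>0.12$, so $B_K>-0.14$. Thus (15) holds.

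For $K=2$ we have $\rho=0.6155\ldots$, $\rho_1=-0.2351\ldots$, $\rho_2=-0.0726\ldots$ and $Y<0.484$. Using

$$|b_j+g\zeta_a^{\pm j}|^2=(\operatorname{Re}b_j\mp\rho\sin j\kappa_a)^2+(\rho\cos j\kappa_a-\rho_j)^2,$$

we find $\gamma_1>0.59$ and $\gamma_2>0.27$. Also $\bar R_1>1.15$ and $\bar R_2>0.705$. Hence $B_1>0.38$ and $B_2>-0.17$. Since $|\Delta_1|<1.77$ and $|\Delta_2|>1$, the sum $\sum B_j/|\Delta_j|$ is positive. ∎

**Large degree.** Here we use only some of the channels.

*Proof of (c).* The triangle inequality gives

$$R_j^++R_j^-\ge2\max(|g|,|b_j|)\Big(\sum_{a\in F}\frac{\sin^2j\theta_a}{v_a}\Big)^{1/2},\qquad P_j\le6\max(|g|,|b_j|).$$

So (13) holds if $\sum_Fv_a^{-1}\sin^2j\theta_a\ge12\sigma_F^2$ for every $j$.

Let $\theta_*=1/(10+10|d|)$, and let $F$ consist of the roots in $[\theta_*,2\theta_*]$. They solve

$$n\theta_a/2=a\pi+(-1)^a\alpha(\theta_a),\qquad \alpha(\theta)=\arcsin(d\sin(\theta/2)),\qquad |\alpha|<0.11 .$$

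Since $|d|=o(n)$, roots of equal parity have spacing $(1+o(1))4\pi/n$. Thus $|F|\asymp n\theta_*$, and $v_a\asymp n/\theta_*$ by (14). We claim that $\sum_F\sin^2j\theta_a\ge c\,n\theta_*^3$ for every $j$.

If $n/8\le j\le3n/8$, consecutive values of $j\theta_a$ differ by an amount in $[0.7,2.6]$. One of any two consecutive sines is then bounded away from zero, and the claim follows.

Otherwise keep only one parity, chosen so that $(-1)^ad\le0$. On it $\sin^2j\theta_a=\sin^2f(\theta_a)$, where $f=j\theta$ if $j<n/8$, and $f=(n/2-j)\theta+|\alpha|$ if $j>3n/8$. The increments of $f$ along these roots are mutually comparable and lie in $[1/n,2]$. A fixed proportion of its values are therefore at distance at least $c\theta_*$ from $\pi\mathbb Z$. This proves the claim.

The criterion now holds once $n\theta_*^3$ exceeds an absolute constant, which gives the stated window. Finally $|\mathcal E(\theta)+1|\le\pi/\theta$ on $(0,\pi]$, so $\nu(|d|>u)\le1/u$. ∎

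*Proof of (d).* There is one open channel. In

$$g_j=\frac1\pi\int_0^\pi\frac{\cos j\theta}{\mathcal E(\theta)-E-i0}\,d\theta ,$$

the range $\theta\ge2\pi/n$ contributes $O(1/k)$. On the remaining range put $\theta=2u/n$. Then $\mathcal E/n$ converges smoothly to $\sin u/u$, which crosses $E/n$ transversally at an interior point. This range contributes $O(k^{-2})$. Hence $g_j=O(1/k)$ for $0\le j\le K$, so $R_j^\pm=(1+o(1))\sigma_F$ and $P_j=O(1/k)$. Thus (13) holds. ∎

## 5. Effect of finite size

We now prove Lemma 2, which connects the finite network to the scattering problem. Errors $o(1)$ are in probability. Three facts are needed.

**Tightness.** For a finite complex measure $\mu$ on $\mathbb R$, the weak-type maximal inequality [17] states that

$$\Big|\Big\{E:\ \sup_{\eta>0}\Big|\int\frac{d\mu(\lambda)}{\lambda-E-i\eta}\Big|>B\Big\}\Big|\le\frac{C'\|\mu\|}B .$$

Since $E$ is uniform, Green function entries of any graph at nodes chosen independently of $E$ are tight, however $\eta$ is selected. This includes graphs with leads. It also shows that $Q_N$ is tight.

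**Stability of the scale.** Change boundedly many links, independently of $U$. By (5), the changes in $\Phi$, summed over the geometric grid, are $O(1/L)$. Hence $\eta_*$ is unchanged with probability $1-O(1/(\delta L))$, and then $Q_N$ changes by $o(1)$. So $\eta_*$ and $Q_N$ may be computed from the modified graph.

**Decoupling.** Suppose $u$ is uniform and independent of the graph, of $z$ and of a node $x$. The Ward identity gives

$$\mathbb E_u|G_{ux}|^2=\frac{\operatorname{Im}G_{xx}}{N\eta}\le\frac{\operatorname{Im}G_{xx}}L=o(1).$$

Take finitely many independent such nodes. Call the $K$-neighborhood of each a cluster, and let a bounded set of nodes independent of them all be one more cluster. Entries between different clusters are $o(1)$. By tightness and $G'-G=-G(A'-A)G'$, changing links inside one cluster preserves this property. It also changes the entries in the other clusters by $o(1)$.

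*Proof of Lemma 2(i).* The law of $G_{oo}$ given $(A,E,U)$ is $Q_N$ by definition. Ends occur along the ring at rate $kp$, and their partners are uniform. Since $pN\to\infty$, a finite exploration is a tree with probability tending to one. The lengths $p\ell_e$ converge to exponential variables.

The probability of a configuration depends only on its number of shortcuts. Given its two ends, an explored shortcut is therefore equally likely to have either orientation and any $j$. Redrawing these choices changes boundedly many links. By stability, the types are asymptotically independent of $(E,Q_N)$.

Now undo the shortcuts to be detached, restoring the original links, and compute $\eta_*$ from the resulting graph. Given that graph and the exploration, the partners are asymptotically independent and uniform. For a detached source, decoupling shows that $\Gamma_x$ is, up to $o(1)$, the diagonal entry of that graph at a uniform node. These entries are independent samples from an empirical law within $o(1)$ of $Q_N$. ∎

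*Proof of Lemma 2(ii).* Let $\mathbf G_0$ be the Green matrix of the graph with those shortcuts deleted, restricted to $o$, the explored ends and the partners. Obtain $\mathbf G_0'$ by setting to zero every off-diagonal entry involving a partner. By decoupling, $\mathbf G_0-\mathbf G_0'=o(1)$.

Let $\mathbf V$ be the matrix of the deleted shortcuts. Then $\mathbf G=(1+\mathbf G_0\mathbf V)^{-1}\mathbf G_0$ is the true Green matrix. The matrix $\mathbf G'=(1+\mathbf G_0'\mathbf V)^{-1}\mathbf G_0'$ belongs to an auxiliary graph, in which each detached end is joined to its partner in a separate copy of the network. Both are tight, so

$$\mathbf G-\mathbf G'=(1-\mathbf G\mathbf V)(\mathbf G_0-\mathbf G_0')(1-\mathbf V\mathbf G')=o(1).$$

Eliminating the copies by a Schur complement produces exactly the potentials $-\Gamma_x$ and the identity $G'_{ux}=-\Gamma_xG'_{xx}$. The Ward identity with these potentials gives (8). ∎

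*Proof of Lemma 2(iii).* Cut the chosen segments in the main copy of the auxiliary graph. On a lead, every solution is a combination of the $2K$ modes $\zeta_a^{\pm m}$. These stay linearly independent as $z\to E\in I$. The scattering amplitudes for all $K$ modes are thus bounded linear combinations of finitely many Green function entries of the cut graph, plus bounded terms. Hence they are tight.

The data of the explicit components converge to their values at $E$. Their denominators are $\Delta_j$, $1-g\Gamma_x$ and $b_j^2-g^2-g\Gamma_x$, which do not vanish for $\operatorname{Im}\Gamma_x\ge0$; the last case follows from (4).

Matching the modes across the cuts gives the exact formula

$$G'_{xx'}=G^{\rm cut}_{xx'}+\mathbf a_x^TZ(1-SZ)^{-1}\mathbf a'_{x'},\qquad Z_{e,a}=\zeta_a(z)^{\ell_e},\tag{16}$$

whenever the inverse exists. Here $\mathbf a'_{x'}$ lists the amplitudes emitted from $x'$, and $\mathbf a_x$ lists the values at $x$ produced by incoming modes. For closed modes $Z_{e,a}\to0$. For open modes $|Z_{e,a}|\to\exp(-\bar\eta\bar\ell_e/v_a)$.

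Send open modes into the cut graph, and sum $\operatorname{Im}[\bar\psi\,(A-z)\psi]=0$ over the graph with its leads truncated at a fixed distance. This shows that the net inward current is nonnegative. At $z=E$ decaying modes carry no current, so in the limit the open block of $S$ is a contraction.

It remains to identify the phases. Choose a uniform node, remove it from the ring, and reinsert it in the middle of a cut segment $e$. In terms of labels, this shifts by one site all marked points between $e$ and the chosen position. With that position recorded, the map is injective and preserves the number of shortcuts. It is defined whenever the position is unexplored and more than $2K$ sites from every end, which has probability $1-o(1)$. It therefore preserves the law of the rooted network up to $o(1)$ in total variation.

By stability, the map changes neither $\eta_*$ nor the limit $Q$. By decoupling, it changes the $\Gamma_x$ by $o(1)$. Apart from the $\Gamma_x$, the cut graph does not depend on $\ell_e$ and is modified only near a uniform node. Its scattering data thus change by $o(1)$ as well. On the other hand, $Z_{e,a}$ is multiplied by $\zeta_a(z)\to\zeta_a(E)$.

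The limiting joint law is therefore invariant under this rotation of $Z_e$ alone. By Lemma 1(i), it is invariant under the whole torus, for every cut segment. So the phases are independent and uniform. In particular $\det(1-SZ)\ne0$ almost surely in the limit, and (16) passes to the limit. ∎

## 6. Discussion and conclusion

In the windows of Theorem 2, weak rewiring does not make typical eigenvectors critical. They keep almost all their weight on entries of size $O(N^{-1/2})$, with a constant that stays bounded as $p\to0$. The bound is uniform in $N$, so it also covers any crossover in which $p\to0$ and $N\to\infty$ together. For large fixed degree it applies to almost the whole spectrum. For small enough $p$, this supports the tail behavior seen in [7]. In the central windows it rules out a limiting law such as $D_q=1-\beta q$, $\beta>0$, for most eigenvectors.

The result has three limits.

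* The constants $p_0$ and $C$ come from compactness. We cannot say whether $p=0.001$ lies below $p_0$ for $k=20$.
* At fixed $p$, a small fraction of eigenvectors and a small part of each eigenvector are uncontrolled. Rare peaks may therefore still lower the untruncated $D_q$ for $q>1$, as discussed for weighted random networks in [18].
* The condition $\Lambda>1$ is only shown to be sufficient. We make no claim about the band edges or about localization where it fails.
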